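# Lanczos potential of Weyl field: general formulae, the Newtonian force and matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lanczos potential exists in every four-dimensional spacetime, but it has been written down only for special classes of metrics. For a generic metric, with no symmetry or field equation assumed, we give an explicit potential built from the metric and its first seven derivatives. No integration is involved. Vacuum metrics require one more ingredient, the Chern–Simons current. With it we obtain potentials for vacuum spacetimes of every Petrov type. Only a degenerate subclass of type I leaves a linear ordinary differential equation to be solved.

We then extend the interpretation of the Lanczos tensor as a Newtonian force to dynamical fluid spheres in strong fields. We also show that the tensor can be matched at the surface of a body of arbitrary shape and motion, under mild conditions on the exterior.

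## 1. Introduction

Einstein's equation fixes the Ricci tensor in terms of matter. The rest of the curvature, the Weyl tensor, carries the tides and the radiation. Lanczos [1] found that it derives from a potential, as the Faraday tensor does:

$$C_{\mu\nu\sigma\rho}=L_{\mu\nu\sigma;\rho}+L_{\sigma\rho\mu;\nu}-L_{\mu\nu\rho;\sigma}-L_{\sigma\rho\nu;\mu}-\text{traces},\tag{1}$$

$$L_{\mu\nu\sigma}=-L_{\nu\mu\sigma},\qquad L_{[\mu\nu\sigma]}=0.\tag{2}$$

Local existence was proved in [2, 3], by arguments that require the solution of partial differential equations. Explicit potentials are known for spacetimes with special observers [4], for Petrov types III and N [5, 6], for Kerr and related Kerr–Schild metrics [7], and for stationary axisymmetric vacua [8]. Further algebraically special metrics have been treated by integration in adapted coordinates [9]. Andersson and Edgar [6] showed that the construction for types III and N does not extend to types I, II and D. To our knowledge, no formula has been given for a generic metric, or for a generic vacuum metric.

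Vishwakarma [10] stressed the lack of such a formula and asked how the tensor is related to the connection. He also proposed that it is a relativistic analogue of the Newtonian force, and predicted that it should therefore match at the surface of a gravitating body. His evidence came from the weak Schwarzschild field and from two homogeneous spheres. For the collapsing sphere, his three-component potentials matched only if the collapse stopped.

After some preparation in Section 2, we derive the general formulae in Section 3. Section 4 gives an exact form of the force analogy, and Section 5 treats the matching.

*Notation.* The signature is $(+,-,-,-)$, $G=c=1$, and $Y^\mu{}_{;\sigma\rho}-Y^\mu{}_{;\rho\sigma}=R^\mu{}_{\nu\sigma\rho}Y^\nu$. Vectors are identified with 1-forms, and the dot product is complex bilinear. For 2-forms, $\langle\alpha,\beta\rangle=\frac12\alpha_{\mu\nu}\beta^{\mu\nu}$. The indices $i,j,k,l$ run over $1,2,3$. STF denotes the symmetric trace-free part of a matrix.

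## 2. Lanczos Tensor in Self-Dual Variables

We use the self-dual form of (1), which also appears in [11]. Take an orthonormal coframe with $de^a=-\Gamma^a{}_b\wedge e^b$, and set

$$\Sigma_1=\mathrm i\,e^0\wedge e^1+e^2\wedge e^3,\qquad A_1=-\Gamma^2{}_3-\mathrm i\,\Gamma^0{}_1,\tag{3}$$

and cyclically. Define $(J_iY)_\mu=\Sigma_{i\mu\nu}Y^\nu$. For example, $J_1$ sends $e^0,e^1,e^2,e^3$ to $-\mathrm ie^1,-\mathrm ie^0,e^3,-e^2$. The maps $J_i$ are skew, and

$$J_iJ_j=-\delta_{ij}+\epsilon_{ijk}J_k,\qquad\langle\Sigma_i,\Sigma_j\rangle=2\delta_{ij},\qquad\langle Y\wedge Z,\Sigma_j\rangle=Y\cdot J_jZ.\tag{4}$$

Let $D$ act on each Latin index by $Dv_i=\nabla v_i+\epsilon_{ijk}A_jv_k$. Then $D\Sigma_i=0$. Put

$$F_i=dA_i+\tfrac12\epsilon_{ijk}A_j\wedge A_k,\qquad M_{ij}=\langle F_i,\Sigma_j\rangle,\qquad W={\rm STF}\,M.$$

The matrix $M$ is symmetric, and the Ricci identity for $\Sigma_i$ gives

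$$R_{\mu\nu\sigma\rho}=-{\rm Re}\,(\Sigma_{i\mu\nu}F_{i\sigma\rho}),\qquad C_{\mu\nu\sigma\rho}=-\tfrac12{\rm Re}\,(W_{ij}\Sigma_{i\mu\nu}\Sigma_{j\sigma\rho}).\tag{5}$$

Proper Lorentz transformations act on the Latin indices through $SO(3,\mathbb C)$. The Petrov types are the normal forms of $W$ under this group [12].

A real tensor antisymmetric in its first pair corresponds to a unique triple of complex 1-forms $L_i$ through

$$L_{\mu\nu\sigma}=\tfrac12{\rm Re}\,(\Sigma_{i\mu\nu}L_{i\sigma}).\tag{6}$$

The right side of (1) is twice the Weyl part of $L_{\mu\nu\sigma;\rho}-L_{\mu\nu\rho;\sigma}$. Comparison with (5) turns (1) into $\mathcal W(L)=W$, where

$$\mathcal W(L)={\rm STF}\,T,\qquad T_{ij}=\langle dL_i+\epsilon_{ikl}A_k\wedge L_l,\Sigma_j\rangle=D_\mu(J_jL_i)^\mu.\tag{7}$$

By (4), a triple of the form $J_iY$ does not contribute to $\mathcal W$. We may therefore always replace

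$$L_i\ \to\ L_i+\tfrac13J_iJ_kL_k,\tag{8}$$

which achieves $J_iL_i=0$. The real and imaginary parts of this equation say that $L_{\mu\nu\sigma}$ is trace-free and that $L_{[\mu\nu\sigma]}=0$. Every solution of $\mathcal W(L)=W$ thus yields a trace-free Lanczos tensor through (8) and (6).

We need three properties of $\mathcal W$. First, for any function $h$,

$$\mathcal W(hL)=h\,\mathcal W(L)+{\rm STF}\,(dh\cdot J_jL_i).\tag{9}$$

Second, take three functions $\chi_i$ and write $\hat\chi_{ij}=\epsilon_{ijk}\chi_k$. For $L=D\chi$ we have $T_{ij}=\epsilon_{ikl}M_{kj}\chi_l=(\hat\chi M)_{ij}$, so

$$\mathcal W(D\chi)=\tfrac12[\hat\chi,W].\tag{10}$$

No derivative of $\chi$ survives. This identity underlies the known potentials of types III and N [6].

Third, write $L_i=-J_iV_i$ and $a_i=J_iA_i$, with no summation. Then $J_1L_2+J_2L_1=J_3(V_1-V_2)$, and cyclically. The last expression in (7) gives

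$$\begin{aligned}T_{11}&={\rm div}\,V_1+A_2\cdot J_2(V_3-V_1)-A_3\cdot J_3(V_1-V_2)\\&={\rm div}\,V_1+a_2\cdot(V_1-V_3)+a_3\cdot(V_1-V_2),\end{aligned}\tag{11}$$

and cyclically. In particular, ${\rm tr}\,T={\rm div}\,(V_1+V_2+V_3)$.

## 3. Lanczos Tensor in Terms of the Metric

### 3.1 Lanczos Tensor for a Generic Spacetime

Let the Weyl tensor be of type I. In a principal frame, $W={\rm diag}(\lambda_1,\lambda_2,\lambda_3)$ with distinct $\lambda_i$. By (10), every symmetric matrix $X$ with zero diagonal equals $\mathcal W(D\chi[X])$, where

$$\chi_3[X]=\frac{2X_{12}}{\lambda_2-\lambda_1},\quad\text{and cyclically}.\tag{12}$$

Only the diagonal equations remain. Let $\Pi\subset\mathbb C^3$ be the plane of columns whose entries sum to zero. It contains $\lambda=(\lambda_1,\lambda_2,\lambda_3)^T$ and the vectors

$$\alpha_1=(0,1,-1)^T,\qquad\alpha_2=(-1,0,1)^T,\qquad\alpha_3=(1,-1,0)^T.$$

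Take $V=(V_1,V_2,V_3)^T$ with values in $\Pi$. By (11), the diagonal of $\mathcal W(L)$ is

$$E(V)=\hat\nabla_\mu V^\mu,\qquad\hat\nabla=\nabla+\omega,\qquad\omega=\sum_ka_k\,\alpha_k\alpha_k^T.\tag{13}$$

We must solve $E(V)=\lambda$. This is a divergence equation for a connection on a bundle of rank two. The curvature of that connection is

$$\Omega=d\omega+\omega\wedge\omega=\sum_kda_k\,\alpha_k\alpha_k^T-\beta\,(\alpha_1\alpha_2^T-\alpha_2\alpha_1^T),\tag{14}$$

where $\beta=a_1\wedge a_2+a_2\wedge a_3+a_3\wedge a_1$.

Now try $V^\mu=\hat\nabla_\nu B^{\mu\nu}$, with $B$ a $\Pi$-valued bivector. The Riemann terms cancel because the Ricci tensor is symmetric, and we obtain

$$E(V)=\tfrac12[\hat\nabla_\mu,\hat\nabla_\nu]B^{\mu\nu}=\langle\Omega,B\rangle.$$

Once again the derivatives of the unknown have disappeared.

To solve this algebraic equation, let $\Sigma_I$ run over the six 2-forms $\Sigma_i,\bar\Sigma_i$, and define the matrices

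$$\Omega_I=\langle\Omega,\Sigma_I\rangle,\qquad H=\sum_I\Omega_I\Omega_I^\dagger.$$

The matrix $H$ is Hermitian and non-negative. Its range is the sum of the ranges of the $\Omega_I$, and lies in $\Pi$. Let $H^+$ be the inverse of $H$ on its range, which is smooth wherever the rank is constant. For $y$ in that range, put

$$\mathcal V[y]^\mu=\hat\nabla_\nu\Big(\sum_I\Sigma_I^{\mu\nu}\,\Omega_I^\dagger H^+y\Big).\tag{15}$$

Then $E(\mathcal V[y])=HH^+y=y$.

If $H$ has rank two, its range is all of $\Pi$ and we may take $V=\mathcal V[\lambda]$. The complete potential is

$$\boxed{\;L=L'+D\chi\big[W-\mathcal W(L')\big],\qquad L'_i=-J_iV_i\ \ \text{(no sum)}.\;}\tag{16}$$

This does not depend on the choice of principal frame. For a given orientation, the principal $\Sigma_i$ are unique up to constant signed permutations. These permute the $a_i$, $\lambda_i$ and $V_i$, and transform $L_i$ in the same way as $\Sigma_i$. Reversing the orientation conjugates every quantity. Neither operation changes (6).

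The quantities $W,A,\Omega,V,\chi,L$ involve derivatives of the metric up to orders $2,3,4,5,6,7$ respectively. The Appendix shows that the rank condition is generic. We have thus obtained the following.

**Result 1.** *Wherever the Weyl tensor is of type I and $H$ has rank two, equations (15) and (16) give a Lanczos tensor built by algebraic operations from the metric and its first seven derivatives. The hypothesis holds on an open dense set of 4-jets of Lorentzian metrics.*

The potential is defined on the whole region where the hypothesis holds, whatever its topology or causal structure, and it is invariant under all isometries. The same steps solve $\mathcal W(L)=X$ for any STF matrix $X$, by a linear differential operator $L=\mathcal G(X)$. Hence *all* solutions of $\mathcal W(L)=W$ are given by

$$L=\mathcal G(W)+Z-\mathcal G(\mathcal W(Z)),$$

with $Z$ an arbitrary triple. This parametrizes the non-uniqueness noticed by Takeno [13].

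Some hypothesis is unavoidable. In a locally symmetric space, the geodesic reflections force every rank-three tensor determined by the metric alone to vanish. Yet such a space can have $C_{\mu\nu\sigma\rho}\ne0$, as the Nariai solution does.

The idea that an underdetermined linear operator may have a differential right inverse comes from Gromov [14]. His theorem concerns generic operators and does not decide the question for $\mathcal W$. Our two steps are dual to the integrability conditions for massless spin-2 fields studied by Buchdahl and by Bell and Szekeres [15].

### 3.2 The Chern–Simons Current

Now let $R_{\mu\nu}=0$, so that $M=W$ and $F_i=\frac12M_{ij}\Sigma_j$. Put $\upsilon=\frac12\Sigma_1\wedge\Sigma_1$. For a 3-form $\tau$, define the vector $\star\tau$ by $Y\wedge\tau=(Y\cdot\star\tau)\,\upsilon$ for all $Y$. Then $d\tau=({\rm div}\star\tau)\,\upsilon$ and $\star(Y\wedge\Sigma_j)=J_jY$.

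The Bianchi identity becomes $J_jDW_{ij}=0$. Together with (7), it gives

$${\rm tr}\,\big(W\,\mathcal W(L)\big)={\rm div}\,(W_{ij}J_jL_i)\tag{17}$$

for every triple $L$. A Lanczos potential therefore expresses ${\rm tr}\,W^2$ as a divergence (compare [16]). We shall use this relation in the opposite direction.

The Chern–Simons identity [17] reads

$$d\,(A_i\wedge F_i-A_1\wedge A_2\wedge A_3)=F_i\wedge F_i=\tfrac12({\rm tr}\,M^2)\,\upsilon.$$

It supplies the required current:

$$K=M_{ij}J_jA_i-2\star(A_1\wedge A_2\wedge A_3),\qquad{\rm div}\,K={\rm tr}\,M^2.\tag{18}$$

### 3.3 Lanczos Tensor for the Vacuum Spacetimes of Type I

In the principal frame, $(DW)_{11}=d\lambda_1$ and $(DW)_{12}=(\lambda_1-\lambda_2)A_3$, and cyclically. The Bianchi identity takes the familiar form

$$d\lambda_1=(\lambda_1-\lambda_3)a_2+(\lambda_1-\lambda_2)a_3\ \text{ and cyclically},\qquad\text{that is,}\quad d\lambda^T=\lambda^T\omega.\tag{19}$$

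Differentiating gives $\lambda^T\Omega=0$. The range of $H$ therefore lies in the line $\{y\in\Pi:\lambda^Ty=0\}$, which is spanned by

$$\lambda^\perp=(\lambda_2-\lambda_3,\ \lambda_3-\lambda_1,\ \lambda_1-\lambda_2)^T.$$

So Result 1 never applies in vacuum. The current $K$ provides the missing direction. Set

$$V^{(0)}=\frac{\bar\lambda}{\lambda^T\bar\lambda}\,K,\qquad y=\lambda-E(V^{(0)}).$$

By (19), $\lambda^TE(V)={\rm div}\,(\lambda^TV)$ for every $V$. Hence $\lambda^Ty={\rm tr}\,W^2-{\rm div}\,K=0$, and $y=y_0\lambda^\perp$ for a known function $y_0$.

If $\Omega\ne0$, then $H$ has rank one, $y$ lies in its range, and $H^+y=y/{\rm tr}\,H$. Thus (16) gives a Lanczos potential with

$$\boxed{\;V=V^{(0)}+\mathcal V\big[\lambda-E(V^{(0)})\big].\;}\tag{20}$$

Since $K$ is unchanged by constant rotations of the frame, this potential again depends only on the metric and its first seven derivatives. The Appendix shows that $\Omega\neq0$ is the general case.

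If $\Omega=0$ on an open set, choose a real nonvanishing vector field $\xi$ and take $V=V^{(0)}+h\lambda^\perp\xi$. Since $\lambda^TE(\lambda^\perp\xi)=0$, we have $E(\lambda^\perp\xi)=q\lambda^\perp$ for a known function $q$. The whole problem reduces to

$$\xi(h)+qh=y_0,\tag{21}$$

which is solved by two quadratures.

The Kasner vacuum gives a simple check. There $a_k=-p_k\,dt/t$ and $\lambda_1=-2p_2p_3/t^2$. Equation (18) gives $K=4p_1p_2p_3\,t^{-3}\partial_t$, so that $V^{(0)}_1=p_2p_3\,t^{-1}\partial_t$. Substitution in (11) confirms that $E(V^{(0)})=\lambda$.

### 3.4 Lanczos Tensor for the Algebraically Special Vacuum Spacetimes

Let $b=(0,0,1)^T$ and $n=(1,\mathrm i,0)^T$. For columns $v,w$, write $v\odot w=vw^T+wv^T$ and $v\wedge w=vw^T-wv^T$. In types II and D there is an adapted frame in which

$$W=\tfrac12\lambda\,(3bb^T-1)+\psi\,nn^T.\tag{22}$$

Here $\lambda\ne0$ is a scalar, and $\psi\ne0$ in type II while $\psi=0$ in type D.

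Put $J_n=n_iJ_i$ and $A_n=n_iA_i$. Then $n^TDb=-\mathrm iA_n$ and $n^TDn=0$. The Bianchi identity contracted with $n_i$ gives

$$J_n\,d\lambda+3\mathrm i\lambda\,J_3A_n=0.$$

Apply $J_n$ and use $J_n^2=0$, $J_nJ_3=\mathrm iJ_n$. The outcome is $J_nA_n=0$, which is the Goldberg–Sachs condition. Consequently, for any 1-form $Y$,

$$n^T\mathcal W(bY)\,n=-\mathrm i\,A_n\cdot J_nY=0.\tag{23}$$

In type D the same holds with $\bar n$ in place of $n$.

Now take $L'=-b\,J_3K/\lambda$ and $X=W-\mathcal W(L')$. Equation (23) gives $n^TXn=0$. Since $W_{ij}J_jL'_i=K$, equations (17) and (18) give

$$0={\rm tr}\,(WX)=\tfrac32\lambda X_{33}+\psi\,n^TXn.$$

Hence $X_{33}=0$ as well, and $X$ has the form

$$X=x_1\,\bar n\odot b+x_2\,n\odot b+x_3\,nn^T,\tag{24}$$

with $x_3=0$ in type D.

For $\hat\chi=c_1\,\bar n\wedge b+c_2\,n\wedge b+c_3\,\hat b$, matrix multiplication with $\hat bn=\mathrm in$ gives

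$$\tfrac12[\hat\chi,W]=\tfrac34\lambda c_1\,\bar n\odot b+\big(\tfrac34\lambda c_2-\psi c_1\big)\,n\odot b+\mathrm i\psi c_3\,nn^T.$$

By (10), the potential is therefore

$$\boxed{\;L=-\frac{b\,J_3K}{\lambda}+D\chi,\qquad c_1=\frac{4x_1}{3\lambda},\quad c_2=\frac{4(x_2+\psi c_1)}{3\lambda},\quad c_3=\frac{x_3}{\mathrm i\psi},\;}\tag{25}$$

with $c_3=0$ in type D. Any smooth adapted frame may be used.

The remaining types are known [5, 6]. By (10), $L=-2\mathrm i\,Db$ works for type III, where $W=\psi\,n\odot b$. Likewise $L=-\mathrm i\,Db$ works for type N, where $W=\psi\,nn^T$. In type O one takes $L=0$.

A cosmological constant changes only one step. We still have $F_i=\frac12M_{ij}\Sigma_j$ and $J_jDW_{ij}=0$, but now ${\rm tr}\,M^2={\rm tr}\,W^2+\frac43\Lambda^2$. We replace $K$ by $K-\frac43\Lambda^2z$, where $z$ is any vector field of unit divergence, such as $z=(-g)^{-1/2}\big(\int\sqrt{-g}\,dx^0\big)\partial_0$.

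The points near which the Petrov type, and in type I the rank of $H$, are constant form an open dense set. We conclude as follows.

**Result 2.** *Every Ricci-flat spacetime has an explicit Lanczos tensor near each point of an open dense subset. It is given by (16) and (20) in type I with $\Omega\ne0$, and by (25) in types II and D. No integration is needed, except for (21) in type I with $\Omega=0$. A cosmological constant adds one quadrature of the volume element.*

## 4. Lanczos Tensor as the Newtonian Force in Strong Fields

Consider a spherically symmetric perfect fluid in comoving coordinates, with vacuum regions allowed:

$$ds^2=N^2dt^2-Q^2dx^2-r^2(d\theta^2+\sin^2\theta\,d\phi^2).\tag{26}$$

The functions $N,Q,r$ depend on both $t$ and $x$, and no equation of state is assumed. The Misner–Sharp mass [18] is defined by $1-2m/r=-dr\cdot dr$. It satisfies $m'=4\pi\rho r^2r'$, where a prime denotes $\partial_x$.

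Take $e^0=N\,dt$, $e^1=r\,d\theta$, $e^2=r\sin\theta\,d\phi$ and $e^3=Q\,dx$. Then (3) gives $a_1=a_2=-dr/r$. The Weyl tensor has the standard value

$$W_{33}=2C_{0303}=-4\Big(\frac m{r^3}-\frac{4\pi\rho}3\Big).$$

Let $u=e_0$, and let $\mathcal F=-fe_3$ be an inward force of magnitude $f$. We look for a potential of the form

$$L_{\mu\nu\sigma}=(u_\mu\mathcal F_\nu-u_\nu\mathcal F_\mu)\,u_\sigma.\tag{27}$$

Novello and Velloso [4] used this form for shear-free observers, with $-\mathcal F$ their acceleration. Here the observers may have shear and may be in free fall.

The tensor (27) corresponds to $L_1=L_2=0$ and $L_3=-2\mathrm if\,e^0$, so that $V_3=2fe_3$. By rotational symmetry, both $\mathcal W(L)$ and $W$ are multiples of $3bb^T-1$, and only the $33$ component needs checking. Equation (11) gives

$$\mathcal W(L)_{33}=\tfrac23\,{\rm div}\,V_3-\frac2r\,V_3(r)=\tfrac23r^3\,{\rm div}\frac{V_3}{r^3}=\frac{4r}{3NQ}\Big(\frac{Nf}r\Big)'.$$

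Thus (27) is a Lanczos potential if and only if

$$\Big(\frac{Nf}r\Big)'=-\frac{3NQ}r\Big(\frac m{r^3}-\frac{4\pi\rho}3\Big)=\frac N\gamma\Big(\frac m{r^3}\Big)',\qquad\gamma\equiv\frac{r'}Q,\tag{28}$$

where the last form holds for $\gamma\ne0$.

Suppose the slices extend to infinity, with $\gamma>0$ and $m/r^3\to0$. The condition $Nf/r\to0$ then selects the single solution

$$f=-\frac rN\int_x^\infty\frac N\gamma\Big(\frac m{r^3}\Big)'dx.\tag{29}$$

We assume that this integral converges and is smooth in $t$. If $(m/r^3)'\le0$, the integrand has one sign, and bounds on $N/\gamma$ pass directly to $f$.

**Result 3.** *A spherical perfect fluid, static or not, has the Lanczos tensor (27) with $f$ determined by (28). For marginally bound dust ($N=\gamma=1$) with any density profile, one may take*

$$f=\frac{m(x)}{r^2}$$

*exactly, even inside a horizon. More generally, suppose that $m/r^3$ does not increase outward and that $c_-\le N/\gamma\le c_+$ on a slice. Then (29) satisfies*

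$$c_-\frac m{r^2}\le Nf\le c_+\frac m{r^2}.\tag{30}$$

Newton's law follows, with an error bound, in the limit $N,\gamma\to1$. For the static star of constant density, $m/r^3$ is constant inside and $N=\gamma$ outside, so $Nf=m/r^2$ everywhere. This reproduces the single-component interior and exterior potentials of [10].

## 5. Matching the Lanczos Tensor across a Stellar Surface

Let an interior and an exterior be joined along a timelike hypersurface $S$ by the Darmois conditions. Their tangent spaces are then identified along $S$, so tensors on the two sides can be compared.

### 5.1 Matching on a Collapsing Star

At the surface of a fluid sphere, $N$, $r$, the velocity $u$ and the unit normal $e_3$ are continuous. So is the integral in (29), even when the density jumps. Hence the tensor (27) matches at all times, and so does its trace-free part.

For the Oppenheimer–Snyder ball [19] of initial radius $r_{\rm b}$, label the shells inside and outside by their initial radius $x$. Then

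$$N=1,\qquad\gamma=\sqrt{1-\frac{2m}x},\qquad r=\frac x2(1+\cos\eta),\qquad t=\sqrt{\frac{x^3}{8m}}\,(\eta+\sin\eta),$$

with $2m=\alpha\min(x,r_{\rm b})^3$ and $\alpha r_{\rm b}^2<1$. At fixed $t$, the quantity $m/r^3$ is constant inside and decreasing outside. Equation (30) gives

$$\frac m{r^2}\le f\le\frac1{\sqrt{1-\alpha r_{\rm b}^2}}\,\frac m{r^2}$$

for all $x>0$ and all times before the singularity. The trace-free potential therefore matches throughout the collapse. The minimum radius suggested in [10] is not required.

### 5.2 Matching on a Body of Arbitrary Shape

We now drop all symmetry. Let the exterior be smooth up to $S$, and assume that on and near $S$ one of the following holds:

- **(a)** it is of type I;
- **(b)** it is a vacuum, with any $\Lambda$, of type II throughout or type D throughout, and its repeated principal null directions are transverse to $S$.

Let $\zeta\ge0$ be the distance from $S$, and let $\xi=\partial_\zeta$. Given trace-free boundary values on $S$, extend them to any smooth triple $L$. We shall remove the residual $X=W-\mathcal W(L)$ by corrections that vanish on $S$.

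Suppose $X=\zeta^pX'$ with $X'$ smooth. Add to $L_i$ the term

$$-\frac{\zeta^{p+1}}{p+1}\,\frac{X'_{ik}J_k\,d\zeta}{d\zeta\cdot d\zeta}.$$

By (9) and (4), the new residual is $O(\zeta^{p+1})$. Doing this for $p=0$ and $p=1$ leaves $X=O(\zeta^2)$.

*Case (a).* Add the triple with $V=v\,\xi$, where the $\Pi$-valued function $v$ solves

$$\xi(v)+\big({\rm div}\,\xi+\omega(\xi)\big)v={\rm diag}\,X,\qquad v|_S=0.$$

Then $v=O(\zeta^3)$. The new residual is off-diagonal and still $O(\zeta^2)$. It is removed by (12), with $\chi=O(\zeta^2)$, so that $D\chi$ vanishes on $S$.

*Case (b).* The repeated principal null direction in (22) is $\ell=e^0+e^3$, and $J_n\ell=0$. Since $J_nJ_{\bar n}+J_{\bar n}J_n=-4$, the form $Y=-\frac14J_{\bar n}\ell$ satisfies $J_nY=\ell$. By (9) and (11),

$$n^T\mathcal W(h\,\bar nY)\,n=2\ell(h)+q_1h,\qquad\mathcal W(-h\,bJ_3\xi)_{33}=\tfrac23\xi(h)+q_2h,$$

for known functions $q_1,q_2$. We make three corrections in turn.

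1. Add $h\,\bar nY$, with $h$ found by integrating along $\ell$, to remove $n^TXn$.
2. In type D, do the same with $n$ and $\bar n$ exchanged, along $e^0-e^3$, to remove $\bar n^TX\bar n$. This does not disturb step 1, because (7) gives $n^T\mathcal W(nY')\,n=0$ for every $Y'$.
3. Add $-h\,bJ_3\xi$, with a new $h$ found by integrating along $\xi$, to remove $X_{33}$. By (23), this does not disturb the earlier steps.

Each step is a linear ordinary differential equation along curves transverse to $S$, solved with $h|_S=0$. Hence each $h$ is $O(\zeta^3)$, and the residual remains $O(\zeta^2)$. It now has the form (24), with $x_3=0$ in type D. It is removed by the $\chi$ of (25), and again $D\chi$ vanishes on $S$.

In both cases the corrections are uniquely determined and independent of the adapted frame, so they patch together along $S$. The projection (8) does not alter trace-free boundary values. A prescribed trace is restored by a term $g_{\nu\sigma}U_\mu-g_{\mu\sigma}U_\nu$, which drops out of (1).

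**Result 4.** *Under (a) or (b), every smooth tensor along $S$ with the symmetries (2) is the boundary value of a Lanczos tensor in an exterior neighbourhood of $S$. In particular, every interior potential that is smooth up to $S$ has a matching exterior potential.*

This establishes the matching predicted in [10], with no assumption on the shape, motion or composition of the body. It also shows that matching cannot by itself test the force analogy, since arbitrary boundary values can be matched. The analogy concerns a selected potential, such as (29).

## 6. Concluding Remarks

For a generic metric, the Lanczos tensor can be taken to be a local function of the metric, as the Weyl tensor is. Two commutators of covariant derivatives reduce the Weyl–Lanczos equation to linear algebra. In vacuum, one component escapes this reduction and is supplied by the Chern–Simons form of the self-dual connection. Equations (16), (20) and (25) thus answer the question of how the potential is related to the connection.

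The formulae have limits. They can become singular where the Petrov type or the rank of $H$ changes. We have not given closed forms for non-Einstein metrics of types II and D, or for the non-Einstein type I metrics in which $H$ has rank below two. We have not shown that order seven is minimal or that the quadratures in (21) are necessary. The exact force law has been established only in spherical symmetry.

## Appendix: Genericity of the Rank Conditions

**General metrics.** Type I is an open dense condition on jets, and within it rank two is an open condition. To prove that rank two is dense, take a point $P$ of type I. Choose coordinates $y^a$ centred at $P$, with $dy^a$ equal to the principal coframe there, and write $t=y^0$. Consider

$$g_\varepsilon=g+\varepsilon\,t^4\sum_{j\ne k}dy^jdy^k.$$

To leading order only the components $R_{0j0k}$ of the curvature change. Each off-diagonal entry of $W$ changes by $6\varepsilon t^2+O(|y|^3)$, and the diagonal entries change by $O(|y|^3)$.

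The eigenvalues are distinct, so the principal frame rotates about its $k$th axis by an angle $\kappa_k\varepsilon t^2+O(|y|^3)$, with $\kappa_k\ne0$. Hence, with no summation,

$$\delta A_k=2\kappa_k\varepsilon\,t\,dt+O(|y|^2),\qquad\delta a_k=-2\mathrm i\kappa_k\varepsilon\,t\,e^k+O(|y|^2).$$

At $P$, equation (14) gives

$$\Omega_\varepsilon=\Omega-2\mathrm i\varepsilon\sum_k\kappa_k\,e^0\wedge e^k\,\alpha_k\alpha_k^T.$$

The range of $H$ contains the vectors $\Omega_\varepsilon(e_0,e_1)\alpha_1$ and $\Omega_\varepsilon(e_0,e_2)\alpha_2$. Their determinant in the basis $\alpha_1,\alpha_2$ is a quadratic polynomial in $\varepsilon$, with leading coefficient $-16\kappa_1\kappa_2\ne0$. So $H$ has rank two for all small $\varepsilon\ne0$, which proves density.

**Vacuum metrics.** By (14), $\Omega=0$ requires $\beta=0$ and $da_k=0$ for each $k$. At a point of type I, $DW$ is equivalent to the data $(d\lambda,a_1,a_2,a_3)$. The Bianchi identity (19) fixes $d\lambda$ and leaves the $a_k$ free. Hence $\beta\ne0$, and so $\Omega\ne0$, for an open dense set of the values of $(W,DW)$ allowed by that identity.

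An explicit example is the static Weyl vacuum

$$ds^2=e^{2z}dt^2-e^{-2z-x^2}(dz^2+dx^2)-x^2e^{-2z}d\phi^2,\qquad x>0.$$

Put $N=e^z$ and $\varrho=xe^{-z}$. The matrix $W$ is proportional to the spatial Hessian of $N$. In the unit directions of $z,x,\phi$, it is a nonzero multiple of

$$\begin{pmatrix}2&x&0\\x&-1&0\\0&0&-1\end{pmatrix}.$$

The eigenvalues $\frac12\big(1\pm\sqrt{9+4x^2}\big)$ and $-1$ are distinct, so the metric is of type I. The principal axes $e_1,e_2$ are rotated from the $z,x$ directions by an angle $\vartheta$, with $\tan2\vartheta=2x/3$. Equation (3) gives

$$a_1=-e_1(\ln N)\,e^1-e_2(\ln\varrho)\,e^2,\qquad a_2=-e_1(\ln\varrho)\,e^1-e_2(\ln N)\,e^2.$$

Thus $a_2-a_1$ is the reflection of $d\ln(N/\varrho)=2\,dz-dx/x$ in the axis $e_1$:

$$a_2-a_1=\frac{4\,dz+(4x+3/x)\,dx}{\sqrt{9+4x^2}}.$$

Its exterior derivative is nonzero for all $x>0$. Hence $\Omega\ne0$ everywhere, and (20) applies.
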